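\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }%
 {\nopagebreak\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wh}{\widehat}
\newcommand{\el}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
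\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Evol}{Evol}

\begin{document}
\begin{center}
{\Large\bf Regular Lie groups are {\boldmath$L^1$}-regular}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Let $G$ be a Lie group whose Lie algebra $\cg$ is a sequentially complete
locally convex space. We prove that if $G$ is regular in Milnor's sense, then
every $\gamma\in L^1([0,1],\cg)$ has an absolutely continuous evolution, which
depends smoothly on~$\gamma$. Hence $C^k$-regularity and all the measurable
regularity properties introduced by Gl\"ockner are one and the same property
of~$G$. The main step is to show that every regular Lie group is locally
$\mu$-convex. We deduce the strong Trotter and commutator formulas for all
regular Lie groups, and characterize regularity without reference to
differential equations. Finally, we construct a Fr\'echet--Lie group which is
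not regular.
\end{abstract}
{\footnotesize {\em Classification}: 22E65 (primary); 34G20, 46H05.\\[1mm]
{\em Key words}: Infinite-dimensional Lie group, regular Lie group, measurable
regularity, evolution, product integral, local $\mu$-convexity, Trotter formula,
continuous inverse algebra}\\[6mm]
{\bf Introduction and statement of the main results}\\[3mm]
Consider a Lie group $G$ modelled on a locally convex space, with Lie
algebra~$\cg$. An \emph{evolution} of a curve $\gamma\colon[0,1]\to\cg$ is a
curve $\eta=\Evol(\gamma)$ in~$G$ which solves
\[
\delta\eta:=\eta^{-1}.\eta'=\gamma,\qquad \eta(0)=e.
\]
For $k\in\N_0\cup\{\infty\}$, the group is \emph{$C^k$-regular} if all
$C^k$-curves have evolutions and $\evol(\gamma):=\Evol(\gamma)(1)$ is a smooth
function of $\gamma\in C^k([0,1],\cg)$. The weakest of these conditions, with
$k=\infty$, is Milnor's \emph{regularity}~\cite{Mil}. Much of
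infinite-dimensional Lie theory rests on it (see \cite{GN}, \cite{Nee}).

Motivated by representation theory and control theory, Gl\"ockner~\cite{MR}
allowed measurable~$\gamma$ and absolutely continuous~$\eta$. Let $\cE$ stand
for $L^p$, for the class $L^\infty_{rc}$ of measurable curves whose image has
compact metrizable closure, or for the class $R$ of regulated curves. Then $G$
is called \emph{$\cE$-regular} if $\Evol$ exists and is smooth as a map from
$\cE([0,1],\cg)$ to the Lie group $AC_\cE([0,1],G)$. Theorem~A of \cite{MR}
arranges these properties, for Fr\'echet--Lie groups, in a chain which continues
through the $C^k$-regularities:
\begin{equation}\label{chain}
L^1\Rightarrow L^p\Rightarrow L^\infty\Rightarrow L^\infty_{rc}\Rightarrow
R\Rightarrow C^0\Rightarrow C^1\Rightarrow\cdots\Rightarrow C^\infty .
\end{equation}
The main results of \cite{MR} place Banach--Lie groups, diffeomorphism groups,
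gauge groups and direct limits of finite-dimensional Lie groups at the left end.
Nikitin~\cite{Nik} extended the definition of $L^p$-regularity to all
sequentially complete modelling spaces. Later, $L^1$-regularity was established
for groups of real analytic diffeomorphisms~\cite{RA} and for strong ILB-Lie
groups~\cite{GS}, and was applied to control theory in~\cite{GH}. These
regularity proofs exploit the particular structure of the groups concerned.

We show that all arrows in (\ref{chain}) can be reversed.\\[3mm]
{\bf Theorem A.} \emph{Let $G$ be a regular Lie group with Lie algebra~$\cg$.}
\begin{itemize}
\item[(a)] \emph{If $\cg$ is sequentially complete, then $G$ is $L^p$-regular
for all $p\in[1,\infty]$.}
\item[(b)] \emph{If $\cg$ is integral complete, then $G$ is
$L^\infty_{rc}$-regular, $R$-regular and $C^0$-regular.}
\item[(c)] \emph{Without further hypotheses, $G$ is $C^1$-regular.}
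\end{itemize}
\emph{In each case, $\Evol$ remains smooth as a map to $C([0,1],G)$ when its
domain is given the $L^1$-topology.}\\[3mm]
Here \emph{integral complete} means that continuous curves have weak integrals.
This condition is necessary for $C^0$-regularity \cite[Theorem~C]{SEM}, while
sequential completeness is the standing assumption in the definition of
$L^p$-regularity. For Fr\'echet--Lie groups, regularity follows from the mere
existence of evolutions of smooth curves~\cite{HaD}. By Theorem~A, so does
$L^1$-regularity.

The proof passes through a condition on the group multiplication. Identify an
identity neighbourhood of $G$ with a $0$-neighbourhood in~$\cg$ by a chart. Then
$G$ is \emph{locally $\mu$-convex} (see \cite{SEM}, \cite{HaR}) if, for each
continuous seminorm~$p$, there is another one, $q$, such that
\[
p(x_1x_2\cdots x_n)\leq q(x_1)+\cdots+q(x_n)
\]
for any number of factors, provided the right-hand side is at most~$1$.
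Hanusch \cite[Theorem~II]{HaR} proved that this is equivalent to continuity of
$\evol$ in the $C^0$-topology. He also showed that continuity in the
$C^\infty$-topology suffices if $G$ is abelian \cite{HaR} or, more generally, if
$\cg$ is an asymptotic estimate Lie algebra~\cite{HaA}, a condition on the
growth of iterated brackets. To our knowledge, this is the closest earlier
result in the direction of Theorem~A. We remove the condition on~$\cg$.\\[3mm]
{\bf Theorem B.} \emph{Let $G$ be a Lie group, and let
$\cD\sub C^\infty([0,1],\cg)$ be the set of smooth curves possessing an
evolution. If $\evol\colon\cD\to G$ is continuous at~$0$ in the
$C^\infty$-topology, then $G$ is locally $\mu$-convex. In particular, every
regular Lie group is locally $\mu$-convex.}\\[3mm]
The idea is as follows. Concatenation of smooth paths only controls products
for which $\sum_iq(x_i)^\alpha\leq1$, with some small $\alpha>0$. However, a long
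product can be rewritten as the sum of its factors, multiplied by conjugates of
quadratically small errors which are indexed by a binary tree. This allows
$\alpha$ to be almost doubled, and finitely many repetitions lead to $\alpha=1$.

For locally $\mu$-convex groups, \cite[Theorem~III]{HaR} shows that all smooth
curves have evolutions if and only if $G$ is Mackey complete as a group (see
\ref{mucomplete}) and has an approximation property called confinedness. Our
construction of evolutions needs no such property. It yields:\\[3mm]
{\bf Theorem C.} \emph{A Lie group with Mackey complete modelling space is
regular if and only if it is locally $\mu$-convex and Mackey complete as a
group. A Fr\'echet--Lie group is regular if and only if it is locally
$\mu$-convex and complete in its left uniform structure.}\\[3mm]
The strong Trotter and commutator formulas were known for $R$-regular groups
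\cite[Theorems~H and~I]{MR} and for locally $\mu$-convex groups~\cite{HaT}; see
\cite{NS} for the role of such formulas in representation theory. Together with
these results, Theorem~B gives:\\[3mm]
{\bf Theorem D.} \emph{Let $G$ be a regular Lie group and
$\zeta,\xi\colon[0,1]\to G$ be $C^1$-curves starting at~$e$. Then, with
$s_n:=\sqrt t/n$,}
\begin{gather*}
\zeta(t/n)^n\to\exp_G(t\zeta'(0)),\\
\big(\zeta(s_n)\xi(s_n)\zeta(s_n)^{-1}\xi(s_n)^{-1}\big)^{n^2}
\to\exp_G(t[\zeta'(0),\xi'(0)])
\end{gather*}
\emph{as $n\to\infty$, uniformly for $t$ in compact subsets of
$[0,\infty[$.}\\[3mm]
Since all Banach--Lie groups are $L^1$-regular \cite[Theorem~C]{MR}, one may ask
whether the regularity hypothesis in Theorem~A is needed at all. This is
Milnor's problem \cite[Problem~II.2]{Nee}. Han and Saluta~\cite{HS} recently
solved it by constructing non-regular Lie groups with complete modelling
spaces. Those spaces are not metrizable. Theorem~B leads to a metrizable
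example.\\[3mm]
{\bf Theorem E.} \emph{There is a continuous inverse algebra $A$, whose
underlying space is a Fr\'echet space, such that the Lie group $A^\times$ is not
regular.}\\[3mm]
{\bf Structure of the article.} Section~\ref{prels} fixes notation and lists
some Taylor estimates, whose proofs are in Appendix~\ref{app}. Theorem~B is
proved in Section~\ref{secmu}. We then construct product integrals
(Section~\ref{secprod}) and show that they are evolutions which depend smoothly
on the integrand (Section~\ref{secsmooth}). Theorems~A, C and~D follow in
Section~\ref{secmain}, and Section~\ref{secex} contains the example.

\section{Preliminaries and notation}\label{prels}
Locally convex spaces are real and Hausdorff. Differentiability is meant in the
sense of Bastiani, as in \cite{MR} and \cite{GN}: a continuous map $f$ is
$C^{k+1}$ if its directional derivatives $df(x,v)$ exist and $df$ is~$C^k$.
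Throughout, $G$ is a Lie group with Lie algebra~$\cg$.

\begin{numba}\label{chart}
Fix a chart $\phi\colon U_\phi\to V_\phi\sub\cg$ around $e$ with $\phi(e)=0$,
$d\phi|_\cg=\id_\cg$ and $V_\phi$ convex. Also fix an identity neighbourhood
$Z\sub U_\phi$ which is closed in~$G$. Let $\cP$ be the set of continuous
seminorms on $\cg$ whose closed unit ball lies in $\phi(Z)$. Every continuous
seminorm is majorized by a member of~$\cP$. For $x\in V_\phi$, $g\in G$ and
$q\in\cP$, we write
\[
\el x:=\phi^{-1}(x),\qquad
|g|_q:=\begin{cases}q(\phi(g))&\mbox{if $g\in U_\phi$,}\\
\infty&\mbox{otherwise.}\end{cases}
\]
The sets $\{g\colon|g|_q\leq1\}$ are closed in $G$ and form a basis of identity
neighbourhoods. We put $x*y:=\phi(\el x\el y)$ where this is defined, and
\[
\nu(x,v):=\frac{d}{ds}\Big|_{s=0}x*(sv)\qquad(x\in V_\phi,\ v\in\cg).
\]
For a curve $\eta=g\el y$ with $g\in G$ constant, the equation
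$\delta\eta=\gamma$ reads $y'=\nu(y,\gamma)$.
\end{numba}

In the next four lemmas, it is part of the assertion that all expressions are
defined. The conclusions persist if $q$ is increased.

\begin{la}\label{multi}
Let $X$ be a topological space, $K\sub X$ be compact, $E$ and $F$ be locally
convex spaces, and $f\colon X\times E^m\to F$ be continuous and $m$-linear in the
last $m$ arguments. For each continuous seminorm $p$ on~$F$, there are an open
set $O\supseteq K$ and a continuous seminorm $q$ on $E$ such that
\[
p(f(x,v_1,\ldots,v_m))\leq q(v_1)\cdots q(v_m)\qquad
(x\in O,\ v_1,\ldots,v_m\in E).
\]
\end{la}

\begin{la}\label{local}
For each $p\in\cP$, there is $q\in\cP$ with $q\geq p$ such that, for all
$v\in\cg$ and all $x,y,z$ in the closed unit ball of~$q$:
\begin{itemize}
\item[\rm(a)] $|\el x^{-1}|_p\leq q(x)$;
\item[\rm(b)] $p(x*y-x-y)\leq q(x)q(y)$ and
$|\el x\el y\el{x+y}^{-1}|_p\leq q(x)q(y)$;
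\item[\rm(c)] $|\el x\el y\el z\el{x+y+z}^{-1}|_p\leq(q(x)+q(y)+q(z))^2$;
\item[\rm(d)] $p(\Ad(\el x)^{-1}v-v)\leq q(x)q(v)$;
\item[\rm(e)] $p(\Ad(\el x)v-v-[x,v])\leq q(x)^2q(v)$.
\end{itemize}
\end{la}

\begin{la}\label{conj}
For each compact set $K\sub G$ and $p\in\cP$, there are an open set
$O\supseteq K$ and $q\in\cP$ such that
$|ghg^{-1}|_p\leq|h|_q$ and $p(\Ad(g)v)\leq q(v)$
whenever $g\in O$, $|h|_q\leq1$ and $v\in\cg$.
\end{la}

\begin{la}\label{nu}
For each compact set $K\sub V_\phi$ and $p\in\cP$, there is $q\in\cP$ such that
\begin{gather*}
p(\nu(x,v))\leq q(v),\qquad p(x*z-x-\nu(x,z))\leq q(z)^2,\\
p(\nu(x*z,v)-\nu(x,v))\leq q(z)q(v)
\end{gather*}
whenever $x\in K$, $q(z)\leq1$ and $v\in\cg$.
\end{la}

\begin{numba}\label{mucomplete}
In our notation, $G$ is locally $\mu$-convex if for each $p\in\cP$ there is
$q\in\cP$ such that, for all $n$ and $g_1,\ldots,g_n\in G$,
\begin{equation}\label{mu}
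\sum_{i=1}^n|g_i|_q\leq1\quad\Longrightarrow\quad
|g_1\cdots g_n|_p\leq\sum_{i=1}^n|g_i|_q .
\end{equation}
A sequence $(g_n)$ in $G$ is \emph{Cauchy} if $g_m^{-1}g_n\to e$ as
$m,n\to\infty$. It is \emph{Mackey--Cauchy} if there are numbers
$\lambda_{m,n}\geq0$, independent of $p$ and tending to~$0$, such that
$|g_m^{-1}g_n|_p=O(\lambda_{m,n})$ as $m,n\to\infty$ for each $p\in\cP$. By
Lemma~\ref{local}(a), it suffices to check these conditions for $m\leq n$, or
for $m\geq n$. The group $G$ is \emph{sequentially complete} (resp.,
\emph{Mackey complete}) if all Cauchy sequences (resp., Mackey--Cauchy
sequences) converge. We shall use \cite[Theorem~I]{HaR}: \emph{If every smooth
curve $[0,1]\to\cg$ has an evolution, then $G$ is Mackey complete.} Moreover, the
Lie algebra of a regular Lie group is a Mackey complete locally convex space
(see \cite[Remark~II.5.3(b)]{Nee} and \cite{HaR}).
\end{numba}

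\begin{numba}\label{controls}
By a \emph{control} we mean a map $\gamma\colon[0,1]\to\cg$ which has a weak
integral in $\cg$ over each subinterval, and such that $q\circ\gamma$ is
Lebesgue integrable for each continuous seminorm~$q$. It is \emph{bounded} if
each $q\circ\gamma$ is essentially bounded. We write
\[
(\cI\gamma)(t):=\int_0^t\gamma,\qquad L_q(s,t):=\int_s^tq\circ\gamma,\qquad
\|\gamma\|_q:=L_q(0,1).
\]
The Hahn--Banach theorem gives $q(\int_s^t\gamma)\leq L_q(s,t)$. Also,
$L_q(s,t)\to0$ uniformly as $t-s\to0$. The seminorms $\|\cdot\|_q$ define the
\emph{$L^1$-topology}.
\end{numba}

\begin{numba}\label{facts}
The symbol $\cE$ denotes one of the following classes:
\begin{itemize}
\item[(i)] $C^k$ with $k\in\N\cup\{\infty\}$, if $\cg$ is Mackey complete;
\item[(ii)] $C^0$, $R$ or $L^\infty_{rc}$, if $\cg$ is integral complete;
\item[(iii)] $L^p$ with $p\in[1,\infty]$, if $\cg$ is sequentially complete.
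\end{itemize}
In (iii) we use Lusin measurable curves, as in~\cite{Nik}. This gives the spaces
of \cite{MR} whenever the latter are defined \cite[\S2.1]{Nik}. Curves which
agree almost everywhere are identified. We need the following facts.
\begin{itemize}
\item[(F1)] Each $\gamma\in\cE([0,1],\cg)$ is a control, bounded in cases (i)
and (ii), and is determined by $\cI\gamma$. The seminorms $\|\cdot\|_q$ are
continuous on $\cE([0,1],\cg)$.
\item[(F2)] Let $M$ be a manifold, $f\colon M\times\cg\to\cg$ be smooth and
linear in the second argument, and $T$ be a compact interval. If
$\gamma\in\cE(T,\cg)$ and $\zeta\colon T\to M$ is continuous (of class $C^k$, in
case (i)), then $f\circ(\zeta,\gamma)\in\cE(T,\cg)$.
\item[(F3)] Evolutions are unique. For $\eta_1,\eta_2\in AC_\cE([0,1],G)$
(meaning $C^{k+1}([0,1],G)$ if $\cE=C^k$), we have
\[
\delta(\eta_1\eta_2)=\Ad(\eta_2)^{-1}\delta\eta_1+\delta\eta_2,\qquad
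\delta(\eta_1\eta_2^{-1})=\Ad(\eta_2)(\delta\eta_1-\delta\eta_2).
\]
\item[(F4)] If each $\gamma\in\cE([0,1],\cg)$ has an evolution in
$AC_\cE([0,1],G)$, and $\Evol$ is smooth as a map to $C([0,1],G)$, then $G$ is
$\cE$-regular.
\end{itemize}
For $C^k$, these are standard (see \cite{SEM}). For $R$ and $L^\infty_{rc}$, see
Section~1, Lemmas 2.1, 5.10 and 5.12, and Proposition~5.20 of~\cite{MR}. For
$L^p$, see \cite[Sections 2--4]{Nik}.
\end{numba}

\section{Regular Lie groups are locally {\boldmath$\mu$}-convex}\label{secmu}
This section is devoted to Theorem~B. No completeness is assumed.

\begin{defn}
Let $\alpha\in\,]0,1]$. A set $U\sub G$ is an \emph{$\alpha$-neighbourhood} if
there is $q\in\cP$ such that
\[
\sum_{i=1}^n|g_i|_q^\alpha\leq1\quad\Longrightarrow\quad g_1\cdots g_n\in U
\]
for all $n$ and $g_1,\ldots,g_n\in G$. We call $q$ a \emph{witness} for
$(U,\alpha)$.
\end{defn}

The first lemma uses the gluing of paths by bump functions, as in~\cite{HaR}.

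\begin{la}\label{glue}
Under the hypothesis of Theorem~{\rm B}, every identity neighbourhood $U$ is an
$\alpha$-neighbourhood for some $\alpha\in\,]0,1]$, which may depend on~$U$.
\end{la}
\begin{proof}
There are $k\in\N_0$ and $p\in\cP$ such that $\evol(\gamma)\in U$ for all
$\gamma\in\cD$ satisfying $p(\gamma^{(j)}(t))\leq1$ for $j\leq k$ and
$t\in[0,1]$. Put $\alpha:=1/(k+1)$.

Choose a smooth function $\rho\colon[0,1]\to[0,1]$ which is $0$ near $0$ and $1$
near~$1$. For $x\in V_\phi$, let $\sigma_x(s):=\el{\rho(s)x}$. Then
$\delta\sigma_x(s)=f(s,x,x)$, where
\[
f(s,x,v):=\rho'(s)\,\sigma_x(s)^{-1}.T\phi^{-1}(\rho(s)x,v)
\]
is smooth, and linear in~$v$. Apply Lemma~\ref{multi} to the maps
$\partial_s^jf$ and the compact set $[0,1]\times\{0\}$. We obtain $q\in\cP$ with
\[
p\big((\delta\sigma_x)^{(j)}(s)\big)\leq2^{-k-1}q(x)\qquad
(j\leq k,\ s\in[0,1],\ q(x)\leq1).
\]
Let $g_i=\el{x_i}$ with $\sum_{i=1}^nq(x_i)^\alpha\leq1$. Choose
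$0=t_0<\cdots<t_n=1$ such that $\ell_i:=t_i-t_{i-1}\geq q(x_i)^\alpha/2$, and set
\[
\eta(t):=g_1\cdots g_{i-1}\,\sigma_{x_i}\big((t-t_{i-1})/\ell_i\big)
\quad\mbox{for $t\in[t_{i-1},t_i]$.}
\]
This curve is smooth. For $j\leq k$ and $t\in[t_{i-1},t_i]$, we have
\[
p\big((\delta\eta)^{(j)}(t)\big)\leq(2\ell_i)^{-k-1}q(x_i)\leq1.
\]
Hence $g_1\cdots g_n=\evol(\delta\eta)\in U$.
\end{proof}

The next proposition is the central step. Summing quadratic errors over
successive bisections is familiar from Young integration and the sewing lemma
(cf.\ \cite{FPM}). There, a triangle inequality is available to add up the
errors. Here, the bisection is used to prove such an inequality.

\begin{prop}\label{double}
Assume that every identity neighbourhood $W$ is an $\alpha'$-neighbourhood for
some $\alpha'$ depending on~$W$. Let $U$ be an $\alpha$-neighbourhood and let
$\beta\in\,]0,1]$ with $\beta<2\alpha$. Then $UU'$ is a $\beta$-neighbourhood,
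for every identity neighbourhood~$U'$.
\end{prop}
\begin{proof}
\emph{Step 1: Choice of the seminorm.} Let $p$ be a witness for $(U,\alpha)$. By
Lemma~\ref{conj}, there are an identity neighbourhood $W$ and $q_1\in\cP$ with
\begin{equation}\label{cW}
|aha^{-1}|_p\leq|h|_{q_1}\quad\mbox{if $a\in W$ and $|h|_{q_1}\leq1$.}
\end{equation}
Choose $\alpha'$ and a witness $q_2$ for $(W,\alpha')$. Choose $q_3\geq q_2$ such
that Lemma~\ref{local}(c) holds for the pair $(q_1,q_3)$ and
$\{g\colon|g|_{q_3}\leq1\}\sub U'$. As $2\alpha>\beta$, there is
$\ve\in\,]0,1]$ such that
\begin{equation}\label{eps}
2\sum_{j=0}^\infty(\ve2^{-j})^{\alpha'}\leq1\qquad\mbox{and}\qquad
\sum_{j=0}^\infty2^j\big(\ve2^{-j/\beta}\big)^{2\alpha}\leq1.
\end{equation}
We claim that $q:=q_3/\ve$ is a witness for $(UU',\beta)$. Let $g_i=\el{x_i}$ with
$\sum_{i=1}^nq(x_i)^\beta\leq1$.

\emph{Step 2: A tree of intervals.} For an interval $I$ of integers in
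$I_0:=\{1,\ldots,n\}$, put $w(I):=\sum_{i\in I}q(x_i)^\beta$. If $I$ is
non-empty, let $m=m(I)$ be the least element of $I$ with
$w(\{i\in I\colon i\leq m\})\geq w(I)/2$, and put
\[
I^-:=\{i\in I\colon i<m\},\qquad I^+:=\{i\in I\colon i>m\}.
\]
Then $w(I^\pm)\leq w(I)/2$. Form the finite tree with root $I_0$ in which the
children of $I$ are the non-empty sets among $I^-$ and~$I^+$. There are at most
$2^j$ nodes of depth~$j$, and each of them has $w(I)\leq2^{-j}$. Since
$\beta\leq1$, a node of depth $j$ satisfies
\begin{equation}\label{size}
\sum_{i\in I}q_3(x_i)\leq\ve\,w(I)^{1/\beta}\leq\ve2^{-j/\beta}\leq\ve2^{-j}.
\end{equation}

\emph{Step 3: Rewriting the product.} Let $\Pi(I)$ be the product of the $g_i$
with $i\in I$, in increasing order. Put
\[
S(I):=\Big\langle\sum_{i\in I}x_i\Big\rangle,\qquad Q(I):=\Pi(I)S(I)^{-1}.
\]
All three elements equal $e$ if $I=\emptyset$. For a node $I$, define
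\[
c(I):=S(I^-)g_{m(I)},\qquad u(I):=S(I^-)g_{m(I)}S(I^+)S(I)^{-1}.
\]
From $\Pi(I)=\Pi(I^-)g_{m(I)}\Pi(I^+)=Q(I^-)c(I)Q(I^+)S(I^+)$, we get
\begin{equation}\label{rec}
Q(I)=Q(I^-)\cdot c(I)Q(I^+)c(I)^{-1}\cdot u(I).
\end{equation}
Apply (\ref{rec}) repeatedly, starting at the root. This expresses $Q(I_0)$ as a
product, in a certain order, with one factor $a_Ju(J)a_J^{-1}$ for each
node~$J$. Here
\[
a_J=c(I_1)c(I_2)\cdots c(I_l),
\]
where $I_1,\ldots,I_l$ are the nodes $I$ with $J\sub I^+$, listed by increasing
depth.

\emph{Step 4: Estimates.} The nodes $I_1,\ldots,I_l$ have distinct depths. If
$I$ has depth~$j$, then both factors of $c(I)$ have
$|\cdot|_{q_2}\leq\ve2^{-j}$, by (\ref{size}). The first inequality in
(\ref{eps}) therefore shows that $a_J\in W$ for every node~$J$.

If $J$ has depth $j$, then $|u(J)|_{q_1}\leq(\ve2^{-j/\beta})^2\leq1$, by
Lemma~\ref{local}(c) and (\ref{size}). Now (\ref{cW}) and the second inequality
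in (\ref{eps}) give
\[
\sum_J|a_Ju(J)a_J^{-1}|_p^\alpha\leq
\sum_{j=0}^\infty2^j\big(\ve2^{-j/\beta}\big)^{2\alpha}\leq1.
\]
Thus $Q(I_0)\in U$. Since $S(I_0)\in U'$ by (\ref{size}), we conclude that
$g_1\cdots g_n=Q(I_0)S(I_0)\in UU'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $V$ be an identity neighbourhood, and choose an identity neighbourhood $U$
with $UU\sub V$. By Lemma~\ref{glue}, $U$ is an $\alpha$-neighbourhood for
some~$\alpha$, and the assumption of Proposition~\ref{double} holds. Having
fixed~$\alpha$, choose $N\in\N$ with $(3/2)^N\alpha\geq1$, and then an identity
neighbourhood $U'$ with $(U')^N\sub U$. By Proposition~\ref{double} and
induction, $U(U')^i$ is a $\min\{1,(3/2)^i\alpha\}$-neighbourhood for each~$i$.
Taking $i=N$, we see that $V$ is a $1$-neighbourhood.

To deduce (\ref{mu}), let $p\in\cP$ and take $q_1\geq p$ as in
Lemma~\ref{local}. Let $q\geq2q_1$ be a witness for
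$(\{g\colon|g|_{q_1}\leq1\},1)$. If $g_i=\el{x_i}$ and $\sum_iq(x_i)\leq1$, then
all $y_i:=\phi(g_1\cdots g_i)$ satisfy $q_1(y_i)\leq1$. With $y_0:=0$,
Lemma~\ref{local}(b) gives
\[
p(y_i)\leq p(y_{i-1})+p(x_i)+q_1(x_i)\leq p(y_{i-1})+q(x_i).
\]
Summing over $i$, we obtain (\ref{mu}).
\end{proof}

\section{Product integrals}\label{secprod}
We begin by comparing long products with sums.

\begin{la}\label{second}
Let $G$ be locally $\mu$-convex. For each $p\in\cP$, there is $\wh p\in\cP$ with
$\wh p\geq p$ and the following property. If
$L:=\sum_{i=1}^n\wh p(x_i)\leq1$, then $P:=\el{x_1}\cdots\el{x_n}$ and
$x:=x_1+\cdots+x_n$ satisfy
\[
|P|_p\leq L,\qquad|P\el x^{-1}|_p\leq L^2,\qquad p(\phi(P)-x)\leq L^2.
\]
\end{la}
\begin{proof}
Choose $p\leq q_1\leq q_2\leq\wh p$ such that (\ref{mu}) holds for the pairs
$(p,q_1)$ and $(q_2,\wh p)$, and Lemma~\ref{local} holds for $(q_1,q_2)$. Then
$y_i:=\phi(\el{x_1}\cdots\el{x_i})$ satisfies $q_2(y_i)\leq L$, which implies the
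first inequality. Lemma~\ref{local}(b) gives
$p(y_i-y_{i-1}-x_i)\leq L\,\wh p(x_i)$, and summation yields the third.
For the second, put $z_i:=x_1+\cdots+x_i$ and
$u_i:=\el{z_{i-1}}\el{x_i}\el{z_i}^{-1}$. Then $u_1\cdots u_n=P\el x^{-1}$ and
$|u_i|_{q_1}\leq L\,\wh p(x_i)$, so that (\ref{mu}) applies.
\end{proof}

\begin{defn}\label{defpi}
Let $\cC$ be a set of controls. We say that $G$ \emph{has product integrals
for~$\cC$} if there is a map $\cP\to\cP$, $p\mapsto\wh p\geq p$, with the
following property. For each $\gamma\in\cC$, there is $\eta\colon[0,1]\to G$ with
$\eta(0)=e$ such that
\begin{equation}\label{PI}
|\eta(s)^{-1}\eta(t)|_p\leq L\qquad\mbox{and}\qquad
p\Big(\phi(\eta(s)^{-1}\eta(t))-\int_s^t\gamma\Big)\leq L^2
\end{equation}
whenever $p\in\cP$, $0\leq s\leq t\leq1$ and $L:=L_{\wh p}(s,t)<1$.
\end{defn}
Note that $\wh p$ does not depend on~$\gamma$. The first inequality forces
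$\eta$ to be continuous.

\begin{prop}\label{existpi}
Let $G$ be locally $\mu$-convex.
\begin{itemize}
\item[\rm(a)] If $G$ is Mackey complete, it has product integrals for the set of
all bounded controls.
\item[\rm(b)] If $G$ is sequentially complete, it has product integrals for the
set of all controls.
\end{itemize}
\end{prop}
We shall obtain $\eta$ as a limit of Riemann products. The difficulty is to
bound conjugation by these products uniformly. In~\cite{HaR}, a bound of this
kind is a hypothesis, called tameness. Step~2 below derives it from
completeness.\medskip

\begin{proof}
We treat both cases together, with $\wh p$ as in Lemma~\ref{second}. Let
$\gamma$ be a control, bounded in case~(a), and put $x(s,t):=\int_s^t\gamma$.
A \emph{Riemann product over} $[s,t]$ is a product
\[
\el{x(s_0,s_1)}\el{x(s_1,s_2)}\cdots\el{x(s_l,s_{l+1})},\qquad
s=s_0\leq\cdots\leq s_{l+1}=t,
\]
all of whose factors are defined. By Lemma~\ref{second}, any such product $P$
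satisfies
\begin{equation}\label{riem}
|P|_p\leq L,\qquad|P\el{x(s,t)}^{-1}|_p\leq L^2,\qquad
p(\phi(P)-x(s,t))\leq L^2
\end{equation}
if $L:=L_{\wh p}(s,t)\leq1$.

Choose $n_0$ such that $x(s,t)\in V_\phi$ whenever $t-s\leq2^{-n_0}$. For
$n\geq n_0$, let $D_n:=2^{-n}\Z\cap[0,1]$. If $s\in D_n$ and $t\in[s,1]$, let
$P_n(s,t)$ be the Riemann product for which $s_0<\cdots<s_l$ are the points of
$D_n\cap[s,t]$. It is continuous in~$t$. Put $\eta_n(t):=P_n(0,t)$.

\emph{Step 1: Refining a partition.} For $q\in\cP$, set
\[
\theta_q(n):=L_{\wh q}(0,1)\cdot\max\{L_{\wh q}(s,t)\colon0\leq t-s\leq2^{-n}\}.
\]
Then $\theta_q(n)\to0$, and $\theta_q(n)=O(2^{-n})$ if $\gamma$ is bounded. Let
$m\geq n$, $g\in G$, and let $s,t,s_0,\ldots,s_{l+1}$ be as in the definition of
$P_n(s,t)$. Put
\[
a_i:=gP_n(s,s_i),\qquad u_i:=P_m(s_i,s_{i+1})\el{x(s_i,s_{i+1})}^{-1}.
\]
Since $a_iu_ia_i^{-1}=a_iP_m(s_i,s_{i+1})a_{i+1}^{-1}$, we have
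\begin{equation}\label{tele}
gP_m(s,t)=(a_0u_0a_0^{-1})\cdots(a_lu_la_l^{-1})\,gP_n(s,t).
\end{equation}
If $\theta_q(n)\leq1$, then each $L_{\wh q}(s_i,s_{i+1})$ is at most~$1$, and
(\ref{riem}) gives
\begin{equation}\label{err}
\sum_{i=0}^l|u_i|_q\leq\sum_{i=0}^lL_{\wh q}(s_i,s_{i+1})^2\leq\theta_q(n).
\end{equation}

\emph{Step 2: For each identity neighbourhood $W$, there is a compact set
$K\sub G$ such that $\eta_n([0,1])\sub WK$ for all $n\geq n_0$.}

Choose $p\in\cP$ with $\{g\colon|g|_p\leq1\}\sub W$. Call
$h\in\{2^{-n}\colon n\geq n_0\}$ \emph{admissible for} $g\in G$ if there is
$q\in\cP$ such that
\begin{equation}\label{adm}
|(gP)u(gP)^{-1}|_{\wh p}\leq|u|_q
\end{equation}
whenever $|u|_q\leq1$ and $P$ is a Riemann product over an interval of length at
most~$h$. Given $g_*\in G$, Lemma~\ref{conj} for $\{g_*\}$ and $\wh p$ provides a
neighbourhood $O$ of~$g_*$. Choose neighbourhoods $O'$ of $g_*$ and $W'$ of $e$
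with $O'W'\sub O$. By (\ref{riem}), all Riemann products over sufficiently short
intervals lie in~$W'$. Hence one number $h$ is admissible for all $g\in O'$.
Let $h(g)$ be the largest number admissible for~$g$. We have shown that the
function $g\mapsto h(g)$ is locally bounded away from~$0$.

Starting from $t_0:=0$ and $g_0:=e$, we define dyadic rationals $t_i$ and
elements $g_i\in G$ recursively. If $t_i<1$, let
$t_{i+1}:=\min\{1,t_i+h(g_i)\}$, and let $q_i$ be a seminorm as in (\ref{adm})
for $g_i$ and $h(g_i)$. Choose $n_i\geq n_0$ with $t_i,t_{i+1}\in D_{n_i}$ and
$\theta_{q_i}(n_i)\leq2^{-i-1}$, and put
\[
g_{i+1}:=g_iP_{n_i}(t_i,t_{i+1}).
\]

Suppose that $t_i<1$ for all~$i$. Then $(t_i)$ converges and
$h(g_i)=t_{i+1}-t_i\to0$. For $i\leq j$, the element $g_i^{-1}g_j$ is a Riemann
product over $[t_i,t_j]$. So, for each $q\in\cP$, we have
$|g_i^{-1}g_j|_q\leq L_{\wh q}(t_i,t_j)$ once $i$ is large. Thus $(g_i)$ is
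Cauchy. If $\gamma$ is bounded, it is Mackey--Cauchy, with
$\lambda_{i,j}=|t_j-t_i|$. In both cases $(g_i)$ converges in~$G$, whence
$h(g_i)$ is bounded away from~$0$. This is a contradiction, so $t_N=1$ for
some~$N$.

Now let $m\geq n_i$ for all $i<N$. For $t\in[t_i,t_{i+1}]$, formulas
(\ref{tele}), (\ref{err}) and (\ref{adm}) show that
\[
g_iP_m(t_i,t)=w_i(t)\,g_iP_{n_i}(t_i,t),
\]
where $w_i(t)$ is a product of elements whose sizes $|\cdot|_{\wh p}$ add up to
at most $2^{-i-1}$. By induction on~$i$,
\[
\eta_m(t)=w_0(t_1)\cdots w_{i-1}(t_i)\,w_i(t)\,g_iP_{n_i}(t_i,t).
\]
The product of the $w$'s lies in $W$, by Lemma~\ref{second}. We can therefore
take for $K$ the union of the $N$ compact sets
$\{g_iP_{n_i}(t_i,t)\colon t\in[t_i,t_{i+1}]\}$ and the images of the finitely
many remaining curves~$\eta_m$.

\emph{Step 3: Convergence.} Let $p\in\cP$. Lemma~\ref{conj} for $\{e\}$ and
$\wh p$ gives an identity neighbourhood $W$ and a seminorm~$q'$. Take $K$ as in
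Step~2, and apply Lemma~\ref{conj} to $K$ and~$q'$. We obtain $q\in\cP$ such that
$|aua^{-1}|_{\wh p}\leq|u|_q$ whenever $a\in WK$ and $|u|_q\leq1$. Use
(\ref{tele}) with $g=e$ and $s=0$, so that $a_i=\eta_n(s_i)\in WK$. By
(\ref{err}) and Lemma~\ref{second},
\[
|\eta_m(t)\eta_n(t)^{-1}|_p\leq\theta_q(n)
\]
for $m\geq n$ and $t\in[0,1]$, as soon as $\theta_q(n)\leq1$. Hence
$(\eta_n(t)^{-1})_n$ is Cauchy, and Mackey--Cauchy if $\gamma$ is bounded.
Consequently $\eta(t):=\lim_n\eta_n(t)$ exists.

\emph{Step 4: The estimates.} Let $s\leq t$ with $L_{\wh p}(s,t)<1$, and put
$\sigma_n:=\max(D_n\cap[0,s])$. Then $\sigma_n\to s$ and
\[
P_n(\sigma_n,t)=\el{x(\sigma_n,s)}\,\eta_n(s)^{-1}\eta_n(t)\to
\eta(s)^{-1}\eta(t).
\]
For large $n$, the estimates (\ref{riem}) apply to $P_n(\sigma_n,t)$. As
$\{g\colon|g|_p\leq1\}$ is closed in $G$ and contained in $U_\phi$, we can pass
to the limit and obtain (\ref{PI}).
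\end{proof}

\section{Smoothness of the evolution map}\label{secsmooth}
We now show that product integrals are evolutions, and that they depend smoothly
on~$\gamma$. The passage from continuity to smoothness in Steps 2 and~3 follows a
known pattern (compare \cite[Theorem~E]{SEM}, \cite{HaR} and
\cite[Theorem~1.6 and Remark~4.3]{RA}). The quadratic estimate in (\ref{PI})
permits a short proof for all our classes at once.

\begin{prop}\label{smooth}
Let $\cE$ be as in {\rm\ref{facts}}, and assume that $G$ has product integrals
for $\cE([0,1],\cg)$. Then $G$ is $\cE$-regular. Moreover,
$\Evol\colon\cE([0,1],\cg)\to C([0,1],G)$ is smooth for the $L^1$-topology.
\end{prop}
\begin{proof}
\emph{Step 1: Existence of evolutions.} Let $\gamma\in\cE([0,1],\cg)$, and let
$\eta$ be as in Definition~\ref{defpi}. Given $t_0\in[0,1]$, choose a compact
interval $T$ which is a neighbourhood of $t_0$ in $[0,1]$ and on which
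$y(t):=\phi(\eta(t_0)^{-1}\eta(t))$ is defined. Let $\lambda$ be a continuous
linear functional on~$\cg$. Choose $p\in\cP$ with $p\geq|\lambda|$, and take $q$
as in Lemma~\ref{nu} for $K:=y(T)$.

Let $s\leq t$ in $T$ with $L:=L_{\wh q}(s,t)<1$. For $\tau\in[s,t]$, put
$z(\tau):=\phi(\eta(s)^{-1}\eta(\tau))$. Then $y(\tau)=y(s)*z(\tau)$ and
$q(z(\tau))\leq L$. By Lemma~\ref{nu} and (\ref{PI}), each of the three numbers
\begin{gather*}
p\big(y(t)-y(s)-\nu(y(s),z(t))\big),\qquad
p\Big(\nu\Big(y(s),\,z(t)-\int_s^t\gamma\Big)\Big),\\
\int_s^t\big|\lambda\big(\nu(y(\tau),\gamma(\tau))-\nu(y(s),\gamma(\tau))\big)
\big|\,d\tau
\end{gather*}
is at most~$L^2$. Hence
\[
\Big|\lambda(y(t)-y(s))-\int_s^t\lambda\big(\nu(y(\tau),\gamma(\tau))\big)
\,d\tau\Big|\leq3L_{\wh q}(s,t)^2 .
\]
Sum these inequalities over a partition of an interval $[a,b]\sub T$, and let the
mesh tend to~$0$. The sum of the right-hand sides tends to~$0$. As $\lambda$ was
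arbitrary,
\[
y(b)-y(a)=\int_a^b\nu(y(\tau),\gamma(\tau))\,d\tau
\]
as a weak integral. If $\cE=C^k$, the integrand is continuous. Then $y$ is $C^1$
with $y'=\nu(y,\gamma)$, and hence $C^{k+1}$ by induction. In the other cases,
the integrand lies in $\cE(T,\cg)$ by (F2). Thus $\eta\in AC_\cE([0,1],G)$ and
$\delta\eta=\gamma$, that is, $\eta=\Evol(\gamma)$.

\emph{Step 2: The adjoint action.} Let $X$ denote $\cE([0,1],\cg)$ with the
$L^1$-topology, which is Hausdorff by (F1). The map
$\cI\colon X\to C([0,1],\cg)$ is continuous linear. By (\ref{PI}),
\begin{equation}\label{Ezero}
|\Evol(\alpha)(t)|_p\leq\|\alpha\|_{\wh p},\qquad
p\big(\phi(\Evol(\alpha)(t))-\cI\alpha(t)\big)\leq\|\alpha\|_{\wh p}^2
\end{equation}
for all $t\in[0,1]$ and $\alpha\in X$ with $\|\alpha\|_{\wh p}<1$. By (F2), we
can define maps $B,Y\colon X\times X\to X$ pointwise by
\[
B(\alpha,\beta):=[\cI\alpha,\beta],\qquad
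Y(\gamma,\beta):=\Ad(\Evol(\gamma))\beta .
\]
Here $B$ is continuous bilinear. For fixed $\gamma$, the linear map
$Y(\gamma,\cdot)$ is continuous, by Lemma~\ref{conj} applied to the image of
$\Evol(\gamma)$. From (F3), we get
\begin{align}
\Evol(\gamma+\alpha)&=\Evol(Y(\gamma,\alpha))\Evol(\gamma),\label{shift}\\
Y(\gamma+\alpha,\beta)&=Y\big(Y(\gamma,\alpha),Y(\gamma,\beta)\big).
\label{shiftY}
\end{align}
Given $p\in\cP$, choose $q$ as in Lemma~\ref{local}, and so large that
$p([x,v])\leq q(x)q(v)$ for all $x,v\in\cg$. Lemma~\ref{local}(e) and
(\ref{Ezero}) give
\begin{equation}\label{Yzero}
\|Y(\alpha,\beta)-\beta-B(\alpha,\beta)\|_p\leq
2\|\alpha\|_{\wh q}^2\,\|\beta\|_q\qquad\mbox{if $\|\alpha\|_{\wh q}<1$.}
\end{equation}
Hence $Y$ is continuous at each point $(0,\beta)$, and by (\ref{shiftY}) it is
continuous everywhere. Applying (\ref{Yzero}) to
\[
Y(\gamma+s\alpha,\beta+s\beta_1)=
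Y\big(sY(\gamma,\alpha),\,Y(\gamma,\beta)+sY(\gamma,\beta_1)\big),
\]
we find that the directional derivatives of $Y$ exist and equal
\[
dY((\gamma,\beta),(\alpha,\beta_1))=
Y(\gamma,\beta_1)+B\big(Y(\gamma,\alpha),Y(\gamma,\beta)\big).
\]
If $Y$ is $C^k$, this formula shows that $dY$ is~$C^k$. By induction, $Y$ is
smooth.

\emph{Step 3: The evolution map.} By (\ref{Ezero}), the map
$\Evol\colon X\to C([0,1],G)$ is continuous at~$0$, and
$s^{-1}\phi\circ\Evol(s\alpha)\to\cI\alpha$ uniformly as $s\to0$. By
(\ref{shift}), it is therefore continuous everywhere, and the curve
$s\mapsto\Evol(\gamma+s\alpha)$ is differentiable at~$0$ with derivative
\[
\Theta(\gamma,\alpha):=\cI(Y(\gamma,\alpha)).\Evol(\gamma).
\]
Here the dot denotes right translation in the tangent bundle of the Lie group
$C([0,1],G)$, whose Lie algebra is $C([0,1],\cg)$. If $\Evol$ is $C^k$ for some
$k\geq0$, then so is~$\Theta$, and hence $\Evol$ is $C^{k+1}$ with tangent
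map~$\Theta$. Thus $\Evol$ is smooth on~$X$. By (F1), it is also smooth for the
usual topology of $\cE([0,1],\cg)$, and (F4) completes the proof.
\end{proof}

\section{The regularity properties coincide}\label{secmain}
\begin{proof}[Proof of Theorem A(b) and (c)]
A regular Lie group is locally $\mu$-convex by Theorem~B. Both $G$ and $\cg$ are
Mackey complete, by \ref{mucomplete}. Proposition~\ref{existpi}(a) supplies
product integrals for all bounded controls. So Proposition~\ref{smooth} applies
to the classes in \ref{facts}(i) and, if $\cg$ is integral complete, to those in
\ref{facts}(ii).
\end{proof}

For part~(a), we cannot apply Proposition~\ref{existpi}(b) directly, since we
have not shown that sequential completeness passes from $\cg$ to~$G$. It does
pass to the group of paths in~$G$, and we shall solve the equation there.

\begin{numba}\label{pathgp}
Let $G$ be regular and $\cg$ be sequentially complete. By what was just proved,
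$\Evol\colon C([0,1],\cg)\to C([0,1],G)$ is defined and smooth, and
(\ref{Ezero}) holds for continuous~$\alpha$. As in \cite{SEM} and
\cite[Section~5]{MR}, we make $H:=C([0,1],\cg)$ a group in such a way that
$\Evol$ is a homomorphism. By (F3), the operations are
\[
\alpha\odot\beta=\Ad(\Evol(\beta))^{-1}\alpha+\beta,\qquad
\alpha^{-1}=-\Ad(\Evol(\alpha))\alpha .
\]
They are smooth, because the adjoint action of $C([0,1],G)$ is smooth. So $H$ is
a Lie group, and $\evol\colon H\to G$ is a homomorphism. We use the identity map
as the chart of~$H$. Every continuous seminorm on $H$ is majorized by one of the
form $\|\alpha\|_{\infty,p}:=\max_tp(\alpha(t))$ with $p\in\cP$.
\end{numba}

\begin{la}\label{Hgood}
The Lie group $H$ is locally $\mu$-convex and sequentially complete.
\end{la}
\begin{proof}
Let $p\in\cP$. Choose $p\leq q_1\leq q_2$ such that Lemma~\ref{local} holds for
$(p,q_1)$ and (\ref{mu}) holds for $(q_1,q_2)$. Put $q:=2\wh{q_2}$. We have
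\[
\alpha_1\odot\cdots\odot\alpha_n=\sum_{i=1}^n\Ad(\zeta_i)^{-1}\alpha_i
\quad\mbox{with}\quad\zeta_i:=\Evol(\alpha_{i+1})\cdots\Evol(\alpha_n).
\]
If $\sum_i\|\alpha_i\|_{\infty,q}\leq1$, then $|\zeta_i(t)|_{q_1}\leq1$ by
(\ref{Ezero}) and (\ref{mu}). Lemma~\ref{local}(d) then gives
$p(\Ad(\zeta_i(t))^{-1}v)\leq2q_1(v)\leq q(v)$, whence
\[
\|\alpha_1\odot\cdots\odot\alpha_n\|_{\infty,p}\leq
\sum_{i=1}^n\|\alpha_i\|_{\infty,q}.
\]
Thus $H$ is locally $\mu$-convex.

Lemma~\ref{local}(d) and (\ref{Ezero}) also show that, for all $\alpha\in H$,
\begin{equation}\label{Hest}
\|\alpha\odot\beta-\alpha\|_{\infty,p}\leq
\|\beta\|_{\infty,q}\,(1+\|\alpha\|_{\infty,q})\qquad
\mbox{if $\|\beta\|_{\infty,q}\leq1$.}
\end{equation}
Let $(\alpha_n)$ be a Cauchy sequence in the group~$H$, and put
$\beta_{m,n}:=\alpha_m^{-1}\odot\alpha_n$. Then
$\alpha_n=\alpha_m\odot\beta_{m,n}$ and $\beta_{m,n}\to0$. Using (\ref{Hest})
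with one fixed large~$m$, we see that $\sup_n\|\alpha_n\|_{\infty,p}<\infty$.
As $p$ was arbitrary, $(\alpha_n)$ is bounded. Now (\ref{Hest}) shows that
$\alpha_n-\alpha_m\to0$ as $m,n\to\infty$. The locally convex space
$C([0,1],\cg)$ is sequentially complete, so $(\alpha_n)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem A(a)]
By Proposition~\ref{smooth}, it suffices to show that $G$ has product integrals
for all controls. The group $H$ has this property, by Lemma~\ref{Hgood} and
Proposition~\ref{existpi}(b). Let $c\colon\cg\to C([0,1],\cg)$ be the continuous
linear map sending a vector to the corresponding constant curve. If $\gamma$ is a
control in~$\cg$, then $c\circ\gamma$ is a control in the Lie algebra of~$H$. Let
$\xi\colon[0,1]\to H$ be its product integral, and put $\eta:=\evol\circ\,\xi$.

Let $p\in\cP$, with $\wh p$ as in (\ref{Ezero}). Apply (\ref{PI}) in $H$ to the
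seminorm $\|\cdot\|_{\infty,\wh p}$. We obtain $q\in\cP$ with $q\geq p$,
independent of~$\gamma$, such that $\alpha:=\xi(s)^{-1}\odot\xi(t)$ satisfies
\[
\|\alpha\|_{\infty,\wh p}\leq L,\qquad
\Big\|\alpha-c\Big(\int_s^t\gamma\Big)\Big\|_{\infty,\wh p}\leq L^2
\]
whenever $L:=L_q(s,t)<1$. Since $\eta(s)^{-1}\eta(t)=\evol(\alpha)$, we deduce
from (\ref{Ezero}) that $|\eta(s)^{-1}\eta(t)|_p\leq L$ and
\[
p\Big(\phi(\eta(s)^{-1}\eta(t))-\int_s^t\gamma\Big)\leq
L^2+p\Big(\int_0^1\alpha-\int_s^t\gamma\Big)\leq2L^2 .
\]
Thus (\ref{PI}) holds for $\eta$, with $2q$ in place of~$\wh p$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The conditions are necessary by Theorem~B and \ref{mucomplete}. They are
sufficient by Proposition~\ref{existpi}(a) and Proposition~\ref{smooth}, applied
with $\cE=C^\infty$.

If $\cg$ is a Fr\'echet space, choose $p_1\leq p_2\leq\cdots$ in $\cP$ such that
each $p\in\cP$ is majorized by some~$p_m$. Every Cauchy sequence in $G$ has a
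subsequence $(g_n)$ with $|g_m^{-1}g_n|_{p_m}\leq2^{-m}$ for $n\geq m$, and this
subsequence is Mackey--Cauchy. Hence Mackey completeness of $G$ is equivalent to
sequential completeness. The left uniform structure being metrizable, this in
turn is equivalent to completeness.
\end{proof}

\begin{proof}[Proof of Theorem D]
The first formula is the strong Trotter property. It holds in every locally
$\mu$-convex Lie group with an exponential function \cite[Theorem~1]{HaT}, and so
in $G$, by Theorem~B. The first formula implies the second, by
\cite[Theorem~H]{MR}.
\end{proof}

\section{A Fr\'echet--Lie group which is not regular}\label{secex}
A \emph{continuous inverse algebra} is a unital locally convex algebra $A$ with
jointly continuous multiplication, open unit group and continuous inversion.
Then $A^\times$ is a Lie group~\cite{ALG}. Inversion only involves powers of a
single element, whereas local $\mu$-convexity involves ordered products of
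different elements. We separate the two by counting dimensions. The same
contrast underlies the use of Golod's nil algebras in~\cite{HS} and \.Zelazko's
example~\cite{Zel} of a Fr\'echet algebra which is not locally $m$-convex
although all entire functions operate on it.

Let $F$ be the free associative real algebra without unit on two generators
$a,b$, graded by word length. Let $S_0$ be the span of $a$ and~$b$. Recursively,
let $S_{d+1}$ be the span of all $xy$ and $x^m$ with $x,y\in S_d$ and $m\geq1$.

\begin{la}\label{count}
Each $S_d$ is a proper graded vector subspace of~$F$.
\end{la}
\begin{proof}
For a graded subspace $S$ with homogeneous components $S^{(n)}$, put
$h(S):=\sum_{n\geq1}2^{-n}\dim S^{(n)}$. Then $h(F)=\infty$ and $h(S_0)=1$.
Assume that $S_d$ is graded with $h(S_d)<\infty$, and fix a homogeneous basis
of~$S_d$. By polarization, the $m$-th powers of elements of $S_d$ span the same
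space as the symmetrized products
$\sum_\sigma v_{\sigma(1)}\cdots v_{\sigma(m)}$ of basis vectors
$v_1,\ldots,v_m$, where $\sigma$ runs over all permutations. These products are
homogeneous, and depend only on the multiset $\{v_1,\ldots,v_m\}$. Hence
$S_{d+1}$ is graded, and
\[
h(S_{d+1})\leq h(S_d)^2+\prod_{n\geq1}(1-2^{-n})^{-\dim S_d^{(n)}}
\leq h(S_d)^2+e^{2h(S_d)}<\infty .
\]
The assertion follows by induction.
\end{proof}

\begin{la}\label{block}
For each $d\in\N$, there is a finite-dimensional nilpotent real algebra $N_d$
with norms $\|\cdot\|_0\leq\|\cdot\|_1\leq\cdots$ such that:
\begin{itemize}
\item[\rm(a)] $\|xy\|_j\leq\|x\|_{j+1}\|y\|_{j+1}$ and
$\|x^m\|_j\leq\|x\|_{j+1}^m$ for all $x,y\in N_d$, $j\geq0$ and $m\geq1$.
\item[\rm(b)] For some $n$, there are $x_1,\ldots,x_n\in N_d$ with
$\sum_i\|x_i\|_d\leq1/d$ and $\|(1+x_1)\cdots(1+x_n)-1\|_0>1$.
\end{itemize}
\end{la}
\begin{proof}
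By Lemma~\ref{count}, some word $w=y_1\cdots y_n$ in the letters $a,b$ does not
belong to~$S_d$. Let $N_d$ be the quotient of $F$ by the span of all words of
length~$>n$. As $S_d$ is graded, its image $S\sub N_d$ does not contain~$w$. Put
$r:=1/(nd)$. Then
\[
\sum_{\ve\in\{0,1\}^n}(-1)^{n-\ve_1-\cdots-\ve_n}
\big((1+\ve_1ry_1)\cdots(1+\ve_nry_n)-1\big)=r^nw\notin S .
\]
So there are $x_i\in\{0,ry_i\}$ such that
$u:=(1+x_1)\cdots(1+x_n)-1\notin S$.

For a non-empty compact set $B\sub N_d$, let $\Psi(B)$ be the absolutely convex
hull of all $xy$ and $x^m$ with $x,y\in B$ and $1\leq m\leq n$. This set is
compact and contains~$B$. Moreover, $\Psi$ is continuous for the Hausdorff
metric. If $C$ is the absolutely convex hull of $\{a,b\}$, then
$\Psi^d(C)\sub S$, so that $u\notin\Psi^d(C)$. Hence $C$ has a compact,
absolutely convex neighbourhood $B_d$ with $u\notin\Psi^d(B_d)$. Put
$B_j:=\Psi^{d-j}(B_d)$ for $0\leq j<d$. For all $j>d$, put $B_j:=B'$, where
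$B'\sub B_d$ is the closed unit ball of some submultiplicative norm.

Let $\|\cdot\|_j$ be the norm with closed unit ball~$B_j$. We have
$B_{j+1}\sub\Psi(B_{j+1})\sub B_j$ for all~$j$. Hence the norms increase and
satisfy~(a). Since $a,b\in B_d$ and $u\notin B_0$, also (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $N$ be the space of all $x=(x_d)\in\prod_{d\in\N}N_d$ such that
$\|x\|_j:=\sum_d\|x_d\|_j<\infty$ for every~$j$. With these norms, $N$ is a
Fr\'echet space. By Lemma~\ref{block}(a), componentwise multiplication is a
continuous bilinear map $N\times N\to N$. Let $A:=\R1\oplus N$, with the norms
$\|\lambda1+x\|_j:=|\lambda|+\|x\|_j$.

For $x\in N$, define $x^\circ$ by the finite sums
$x^\circ_d:=\sum_{m\geq1}(-x_d)^m$. Lemma~\ref{block}(a) gives
\[
\|x_d^\circ\|_j\leq2\|x_d\|_{j+1}\qquad\mbox{if $\|x_d\|_{j+1}\leq1/2$.}
\]
For fixed $j$, this applies to all but finitely many~$d$. Hence $x^\circ\in N$,
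and $1+x^\circ$ is the inverse of $1+x$. Therefore
$A^\times=\{\lambda1+x\colon\lambda\not=0,\ x\in N\}$, which is open. Moreover,
$\|x^\circ\|_j\leq2\|x\|_{j+1}$ if $\|x\|_{j+1}\leq1/2$. So inversion is
continuous at~$1$, and hence on all of~$A^\times$. Thus $A$ is a continuous
inverse algebra.

Use the chart $\phi(g):=g-1$, and choose $p\in\cP$ with $p\geq\|\cdot\|_0$. Any
$q\in\cP$ satisfies $q\leq d\,\|\cdot\|_d$ for some $d\in\N$. The elements
$x_i\in N_d\sub A$ from Lemma~\ref{block}(b) then have
\[
\sum_{i=1}^n|1+x_i|_q\leq1,\qquad\mbox{but}\qquad|(1+x_1)\cdots(1+x_n)|_p>1.
\]
So $A^\times$ is not locally $\mu$-convex. By Theorem~B, it is not regular.
\end{proof}

\appendix
\section{Proofs for Section~\ref{prels}}\label{app}
\begin{proof}[Proof of Lemma \ref{multi}]
The open set on which $p\circ f<1$ contains $K\times\{0\}$. As $K$ is compact,
it also contains $O\times B^m$, for some open set $O\supseteq K$ and the closed
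unit ball $B$ of some continuous seminorm~$q$. Now rescale the last $m$
arguments.
\end{proof}

\begin{proof}[Proof of Lemmas \ref{local}, \ref{conj} and \ref{nu}]
Let $M$ be a manifold, $K\sub M$ be compact, $E$ be a locally convex space, and
$f$ be a smooth $\cg$-valued map on an open neighbourhood of $K\times\{0\}$ in
$M\times E$. Write $d_2$ for the derivative in the second variable. Assume that
$f(g,0)=0$ for all~$g$. For $g$ in a neighbourhood $O$ of $K$ and $z$ in a convex
$0$-neighbourhood, we then have
\begin{align*}
f(g,z)&=\int_0^1d_2f(g,sz;z)\,ds,\\
f(g,z)-d_2f(g,0;z)&=\int_0^1(1-s)\,d_2^{(2)}f(g,sz;z,z)\,ds .
\end{align*}
Apply Lemma~\ref{multi} to the derivatives and the compact set $K\times\{0\}$.
After shrinking~$O$, we obtain a continuous seminorm $q$ on $E$ such that
\begin{equation}\label{taylor}
p(f(g,z))\leq q(z),\qquad p\big(f(g,z)-d_2f(g,0;z)\big)\leq q(z)^2
\end{equation}
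for $g\in O$ and $q(z)\leq1$. If $f$ has a further argument $v\in E$ in which it
is linear, the same proof gives (\ref{taylor}) with an extra factor $q(v)$ on
the right.

For Lemma~\ref{local}, take $M$ to be a point. Parts (a) and (d) are instances
of the first estimate in (\ref{taylor}), and (e) is an instance of the second.
Part~(c) is the second estimate for $E=\cg^3$ and the map
$(x,y,z)\mapsto\phi(\el x\el y\el z\el{x+y+z}^{-1})$, whose derivative at $0$
vanishes. The two maps $f(x,y)$ estimated in (b) satisfy $f(x,0)=f(0,y)=0$, so
that
\[
f(x,y)=\int_0^1\!\int_0^1d^{(2)}f\big((sx,ty),(x,0),(0,y)\big)\,ds\,dt,
\]
and Lemma~\ref{multi} applies once more.

For Lemma~\ref{conj}, use (\ref{taylor}) with $f(g,z):=\phi(g\el zg^{-1})$, and
Lemma~\ref{multi} for $(g,v)\mapsto\Ad(g)v$. For Lemma~\ref{nu}, use
Lemma~\ref{multi} for~$\nu$, and (\ref{taylor}) for the maps
$(x,z)\mapsto x*z-x$ and $(x,z,v)\mapsto\nu(x*z,v)-\nu(x,v)$.
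\end{proof}

\end{document}
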